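# A short proof of the vanishing-viscosity limit for perfect plasticity coupled with damage

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crismale, Lazzaroni and Rossi proved that rescaled viscous evolutions of an elastoplastic damage model converge to a Balanced Viscosity solution. We give a short proof, in which the lower energy inequality follows from a single semiconvexity inequality. The proof needs no adapted partitions and no elliptic regularity, and it removes the assumption that the elasticity tensor is isotropic.

## 1. Introduction

**Previous results.** For the damage–plasticity model of Alessi, Marigo and Vidoli [AMV], vanishing-viscosity limits were obtained with viscosity in the damage only [CL], and with an auxiliary vanishing hardening [CR]. Crismale, Lazzaroni and Rossi [CLR, Theorem 3.8] treated equal viscosity in damage and plastic strain, without hardening. To my knowledge, theirs is the only proof of that theorem.

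The hard part is the lower energy inequality. Building on [DDS, BFM], the proof in [CLR] uses a trapezoidal estimate, three families of subintervals, and specially constructed subpartitions. At the end of a jump it also needs strong convergence of the stress. This is derived from Nečas' inequality and the weak-$L^1$ estimate for the Lamé system in [DDS], which requires $\mathbb C(z)=V(z)\mathbb C_0$ with $\mathbb C_0$ isotropic.

**What is new.** We replace Sections 5 and 6 and the Appendix of [CLR] by one inequality (Lemma 3), used three times in Section 5.

1. On a jump of finite $L^2$-length, we integrate it with respect to arclength.
2. On a jump of infinite length, we choose times at which the product of slope and length tends to zero. We then test with a state that takes its damage from the future and its plastic strain from the past. This is the main new idea, and it replaces the elliptic estimate.
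3. We sum over a uniform partition.

As a result, $\mathbb C(z)$ may be anisotropic and need not have product form, $\mathbb C'$ need only be nonnegative, and the yield set need not be monotone in $z$. The proof uses no result of [CLR]. It quotes only the classical facts (F1)–(F3) below, on which [CLR] also relies. Two details of the printed statement need correction whichever proof is used; they are explained after the theorem.

**Borrowed ideas.** The rescaling comes from [EM, MRS], and the identification of the limit curve follows [DDS, CLR]. Semiconvexity by interpolation is familiar from [KRZ, MRS]. Item 1 is a one-sided variant of the proof that the global slope is an upper gradient [AGS, Theorem 1.2.5]. Item 3 and the cut-off near the Neumann boundary are standard devices; see [DDM].

## 2. Setting and statement

We write $\langle\cdot,\cdot\rangle$ for $L^2$ products and dualities, and $\|\cdot\|_r$ for $L^r$ norms. The total variation of a measure is also denoted $\|\cdot\|_1$. The trace-free symmetric matrices form the space $\mathbb M_D$, and $\tau_D$ is the projection of $\tau$ onto it. We set $0\cdot\infty=0$.

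### Assumptions

* $\Omega\subset\mathbb R^n$, $n\in\{2,3\}$, is a bounded Lipschitz domain. Its boundary consists of disjoint relatively open sets $\Gamma_D\ne\emptyset$ and $\Gamma_N$ and their common relative boundary. The latter is a $C^2$ manifold of dimension $n-2$, near which $\partial\Omega$ is $C^2$. Put $X=\Omega\cup\Gamma_D$ and $H^1_D=\{v\in H^1(\Omega;\mathbb R^n):v=0\text{ on }\Gamma_D\}$.
* $\mathbb C\in C^{1,1}([0,1])$ takes values in the self-adjoint operators on symmetric matrices, with $\mathbb C\ge\gamma>0$ and $\mathbb C'\ge0$.
* For $z\in[0,1]$, $H(z,\cdot)$ is the support function of a closed convex set $K(z)\subset\mathbb M_D$. It satisfies $c|\pi|\le H(z,\pi)\le C|\pi|$ and $|H(z,\pi)-H(\hat z,\pi)|\le C|z-\hat z||\pi|$.
* $\kappa>0$, $W\in C^2((0,\infty);[0,\infty))$, and $n/2<m<2$. The Gagliardo form on $H^m(\Omega)$ is $a_m$, so $\|z\|_{H^m}^2=\|z\|_2^2+a_m(z,z)$.
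* The data $w,f,g$ are $H^1$ functions of $t\in[0,T]$ with values in $H^1(\mathbb R^n)$, $L^n(\Omega)$ and $L^\infty(\Gamma_N)$. Put $\langle F,v\rangle=\int_\Omega f\cdot v+\int_{\Gamma_N}g\cdot v$. A field $\tau\in L^2$ *balances* $F$ if $\langle\tau,Ev\rangle=\langle F,v\rangle$ for all $v\in H^1_D$.
* (Safe load.) There are $\alpha>0$ and $\rho\in H^1(0,T;L^2)$, with $\rho_D\in H^1(0,T;L^\infty)$, such that $\rho(t)$ balances $F(t)$ and $H(z,\pi)-\rho_D:\pi\ge\alpha|\pi|$ for all $z,\pi$.

### Energy, dissipation and slope

A *state* is a triple $q=(u,z,p)\in BD(\Omega)\times H^m(\Omega)\times M_b(X;\mathbb M_D)$ with
$$\eta:=Eu-p\in L^2(\Omega),\qquad p=-u\odot\nu\,\mathscr H^{n-1}\ \text{ on }\Gamma_D .$$
We write $q_k\rightharpoonup q$ if $u_k,p_k$ converge weakly\* and $z_k,\eta_k$ converge weakly. For $0<z\le1$ put
$$e=\eta+Ew(t),\qquad \sigma=\mathbb C(z)e,\qquad \Phi(z)=\tfrac12a_m(z,z)+\int_\Omega W(z),$$
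$$U(t,q)=\tfrac12\langle\sigma,e\rangle+\Phi(z),\qquad \mathcal E(t,q)=U(t,q)-\langle F(t),u+w(t)\rangle .$$
The state is *in equilibrium at $t$* if $\sigma$ balances $F(t)$. This says that $-\operatorname{div}\sigma=f$ in $\Omega$ and $\sigma\nu=g$ on $\Gamma_N$, which [CLR] writes as $-\mathrm{Div}\,\sigma=F$ in $BD(\Omega)^*$.

Let $y=(z,p)$ and $Y=L^2(\Omega)\times L^2(\Omega;\mathbb M_D)$, with $\|v\|_Y=\infty$ for $v\notin Y$. Let $\mathcal R(\zeta)=\kappa\|\zeta\|_1$ if $\zeta\le0$, and $\mathcal R(\zeta)=\infty$ otherwise. For $v=(\zeta,\pi)$ set
$$\mathcal H(z,\pi)=\int_XH\Big(z,\frac{d\pi}{d|\pi|}\Big)d|\pi|,\qquad \Psi(z,v)=\mathcal R(\zeta)+\mathcal H(z,\pi).$$
For $v\in H^m\times L^2$ set
$$D_z\mathcal E[\zeta]=a_m(z,\zeta)+\int_\Omega\big(W'(z)+\tfrac12\mathbb C'(z)e:e\big)\zeta,\qquad N_{t,q}(v)=\langle\sigma,\pi\rangle-D_z\mathcal E[\zeta]-\Psi(z,v).$$
The *slope* is the $L^2$-distance of $(-D_z\mathcal E,\sigma_D)$ from $\partial\mathcal R(0)\times\partial_\pi\mathcal H(z,0)$. That is, with $\min\emptyset=\infty$,
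$$D^*(t,q)=\min\{\|h\|_Y:\ h\in Y,\ N_{t,q}(v)\le\langle h,v\rangle\text{ for all }v\in H^m\times L^2\}.\tag{1}$$

### Viscous solutions

Fix an initial state $q_0$ with $0<z_0\le1$. An *$\varepsilon$-viscous solution* is a curve in $H^1(0,T;H^1_D\times H^m\times L^2)$ that starts at $q_0$, has $z>0$, is always in equilibrium, and satisfies for a.e. $t$
$$\partial\mathcal R(\dot z)+\varepsilon\dot z+D_z\mathcal E\ni0,\qquad \partial_\pi\mathcal H(z,\dot p)+\varepsilon\dot p\ni\sigma_D .$$
By one-homogeneity, these inclusions mean
$$N_{t,q}(v)\le\varepsilon\langle\dot y,v\rangle\ \text{ for all }v,\quad\text{with equality for }v=\dot y.\tag{2}$$

Let $\varepsilon_k\to0$ and let $\bar q_k$ be $\varepsilon_k$-viscous solutions. As throughout [CLR], damage is incomplete (see comment (a) below):
$$\bar z_k\ge z_*>0\quad\text{for all }k.\tag{P}$$
Define
$$\mathsf s_k(t)=\int_0^t\big(1+\|\dot{\bar z}_k\|_1+\|\dot{\bar p}_k\|_1+D^*(\cdot,\bar q_k)\|\dot{\bar y}_k\|_Y\big),\qquad S_k=\mathsf s_k(T).$$
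Put $\mathsf t_k=\mathsf s_k^{-1}$, $q_k=\bar q_k\circ\mathsf t_k$ and $d_k=D^*(\mathsf t_k,q_k)$, all extended constantly beyond $S_k$. The rescaled dissipation rate, called $\mathcal M_{\varepsilon_k}$ in [CLR], is
$$\mu_k=\Psi(z_k,y_k')+\frac{\varepsilon_k}{2\mathsf t_k'}\|y_k'\|_Y^2+\frac{\mathsf t_k'}{2\varepsilon_k}d_k^2 ,$$
with $\mu_k=0$ beyond $S_k$. (The square roots in $\mathcal M_\varepsilon$ and the sign of $\sigma_D$ in the slope, as printed in the arXiv version of [CLR], are misprints.)

**Theorem.** *Along a subsequence, $S_k\to S<\infty$, and there is a curve $(\mathsf t,q)$ on $[0,S]$ with the following properties. Write $d=D^*(\mathsf t,q)$ and $\mu=\Psi(z,y')+d\|y'\|_Y$, where $y'$ is the weak\* derivative in the space of measures.*

1. *For every $s$, $\mathsf t_k(s)\to\mathsf t(s)$ and $q_k(s)\rightharpoonup q(s)$, and $q(s)$ is in equilibrium at $\mathsf t(s)$.*
2. *$\mathsf t$ is nondecreasing. The maps $\mathsf t,z,p$ are 1-Lipschitz into $\mathbb R$, $L^1$, $M_b$. The maps $e,z$ are bounded and weakly continuous in $L^2$, $H^m$, and $u$ is bounded and weakly\* continuous in $BD$.*
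3. *The set $A=\{d>0\}$ is relatively open. On each component $J$ of $A$, the function $\mathsf t$ is constant and, for $s_0\in J$,*
$$y-y(s_0)\in W^{1,\infty}_{\rm loc}(J;Y),\qquad u-u(s_0)\in C(J;H^1_D),\qquad e\in C(J;L^2).$$
4. *$d<\infty$ a.e., and for every $s$*
$$\mathcal E(\mathsf t(s),q(s))+\int_0^s\mu=\mathcal E(0,q_0)+\int_0^s\partial_t\mathcal E(\mathsf t,q)\,\mathsf t' .\tag{3}$$
5. *For every $s$, $\mathcal E(\mathsf t_k(s),q_k(s))\to\mathcal E(\mathsf t(s),q(s))$ and $\int_0^s\mu_k\to\int_0^s\mu$.*

The contact potential $\mathcal M_0$ of [CLR] equals $\mu$ wherever equilibrium holds, $d<\infty$ and $\mathsf t'd=0$. By items 1, 3 and 4, this is the case a.e. So the limit is an admissible parameterized curve and a Balanced Viscosity solution, and we obtain [CLR, Theorem 3.8], subject to the following two comments.

**(a) Positivity.** The potential $\mathcal M_0$ is defined only where $\min z>0$. Since $z_k$ decreases in time and converges uniformly, the limit stays in that domain exactly when (P) holds along the subsequence. Thus (P) is needed for the statement to make sense.

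In [CLR], (P) is attributed to the condition $r^{2n}W(r)\to\infty$ as $r\downarrow0$. In Section 4 we prove (P) whenever $\liminf_{r\downarrow0}r^{n/\theta}W(r)>0$, where $\theta=m-n/2$. This covers the printed condition if $\theta\ge1/2$. For $\theta<1/2$, the printed exponent does not keep finite-energy states away from zero: take $z=c|x-x_0|^b$ and $W(r)=r^{-a}$, with $\theta<b<1/2$ and $2n<a<n/b$. In that range both proofs need the corrected exponent, or (P) itself.

**(b) Increments.** In [CLR], item 3 is printed without subtracting $p(s_0)$ and $u(s_0)$, but the argument there controls only increments. The two forms agree if $p(s_0)\in L^2$. The Appendix shows that the form without subtraction is false in general.

## 3. Static estimates

We use three classical facts.

**(F1) Compactness and Korn's inequality** ([T], [DDM, Lemma 2.1]). States satisfy $\|u\|_{BD}\le C(\|\eta\|_2+\|p\|_1)$. A sequence of states with $\|\eta_k\|_2+\|p_k\|_1+\|z_k\|_{H^m}$ bounded has a subsequence converging weakly to a state. Along it, $u_k\rightharpoonup u$ in $L^{n/(n-1)}$ and $z_k\to z$ uniformly. If $p\in L^2(\Omega)$, then $u\in H^1_D$ and $\|u\|_{H^1}\le C\|Eu\|_2$.

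**(F2) Stress–strain duality** ([KT], [FG, Section 6 and Proposition 3.9]). Let $\tau$ balance a load $F$ with $f\in L^n$ and $g\in L^\infty$, and let $\tau_D\in L^\infty$. Then $\tau\in L^n$. For every state there is a measure $[\tau_D:p]$ on $X$ such that $|[\tau_D:p]|\le\|\tau_D\|_\infty|p|$ and
$$\int_X\psi\,d[\tau_D:p]=\langle F,\psi u\rangle-\langle\tau,\psi\eta+u\odot\nabla\psi\rangle\qquad\text{for }\psi\in C^\infty(\overline\Omega).\tag{4}$$
It equals $\tau_D:p\,dx$ if $p\in L^2$. If $\tau_D\in K(z)$ a.e., with $z\in C(\overline\Omega;[0,1])$, then $[\tau_D:p](X)\le\mathcal H(z,p)$.

**(F3) Convex functions of measures** ([AFP, Theorem 2.38], [DDM, Appendix]). For continuous $z$, the functional $\mathcal H(z,\cdot)$ is sublinear and weakly\* lower semicontinuous. A Lipschitz curve $p$ of measures has a weak\* derivative a.e. and is its weak\* integral. For fixed $z$, Jensen's inequality $\mathcal H(z,p(r)-p(s))\le\int_s^r\mathcal H(z,p')$ holds.

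Given $M$, let $\mathcal K$ be the weakly sequentially compact set of states with
$$z_*\le z\le1,\qquad\|z\|_{H^m}\le M,\qquad\|\eta\|_2+\|p\|_1\le M.$$
Constants may depend on $\mathcal K$. For two states $q,\hat q$ at the same time, we write $\Delta z=\hat z-z$, and similarly for the other variables.

**Lemma 1.** *On $[0,T]\times\mathcal K$, equilibrium is preserved under weak limits, and $U$ and $D^*$ are weakly lower semicontinuous. If $q,\hat q\in\mathcal K$ are in equilibrium at the same time and $\Delta p\in L^2$, then $\Delta u\in H^1_D$ and*
$$\|\Delta e\|_2+\|\Delta u\|_{H^1}\le C(\|\Delta p\|_2+\|\Delta z\|_\infty).\tag{5}$$

*Proof.* Let $t_k\to t$ and $q_k\rightharpoonup q$. Then $z_k\to z$ uniformly, $e_k\rightharpoonup e$ and $\sigma_k\rightharpoonup\sigma$. This gives the claims about equilibrium and $U$.

Fix $v$ with $\zeta\le0$. Every term of $N_{t_k,q_k}(v)$ converges, except possibly $\frac12\int|\zeta|\,\mathbb C'(z_k)e_k:e_k$. That term is lower semicontinuous because $\mathbb C'\ge0$. Hence a weak limit of minimizers $h_k$ in (1) is admissible for $(t,q)$, and $D^*$ is lower semicontinuous.

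For (5), (F1) gives $\Delta u\in H^1_D$, so $\langle\Delta\sigma,\Delta e+\Delta p\rangle=0$. Insert $\Delta\sigma=\mathbb C(\hat z)\Delta e+(\mathbb C(\hat z)-\mathbb C(z))e$, and use the inequalities of Young and Korn. ∎

The traction term $\int_{\Gamma_N}g\cdot u$ is not weakly\* continuous on $BD$. To handle it, define for $\psi\in C^\infty(\overline\Omega;[0,1])$
$$\mathcal E^\psi:=\mathcal E+\int_X\psi\,d[\rho_D:p]=U-\langle F,w+(1-\psi)u\rangle-\langle\rho,\psi\eta+u\odot\nabla\psi\rangle,\tag{6}$$
where the equality is (4). By (F2), there is $\beta\in L^1(0,T)$, independent of $\psi$, such that on $\mathcal K$
$$|\partial_t\mathcal E^\psi|\le\beta(t),\qquad|\mathcal E^\psi-\mathcal E|\le C\|\psi p\|_1,\qquad|\partial_t\mathcal E^\psi-\partial_t\mathcal E|\le\beta(t)\|\psi p\|_1.\tag{7}$$
Fix such functions $\psi_i$ with $\psi_i=1$ on $\Gamma_N$ and $\psi_i\downarrow0$ on $X$. Call a sequence $(p_k)$ *tight* if $\lim_i\limsup_k\|\psi_ip_k\|_1=0$. Norm-convergent sequences are tight.

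**Lemma 2.** *Let $q_k\rightharpoonup q$ in $\mathcal K$. Suppose either that $\psi=\psi_i$, or that $\psi=0$ and $(p_k)$ is tight. Then:*

* *$(\mathcal E^\psi-U)(t,q_k)\to(\mathcal E^\psi-U)(t,q)$ for all $t$;*
* *$\partial_t\mathcal E^\psi(t,q_k)\to\partial_t\mathcal E^\psi(t,q)$ for all $t$ outside a null set depending only on the data;*
* *$\mathcal E^\psi(t,q)\le\liminf_k\mathcal E^\psi(t_k,q_k)$ whenever $t_k\to t$.*

*Proof.* For $\psi=\psi_i$, the right side of (6) contains no trace of $u$. Also $\rho(t),\dot\rho(t)\in L^n$ by (F2), since $\dot\rho$ balances $\dot F$. So (F1) gives the first two claims. For $\psi=0$, let $i\to\infty$ and use (7). The third claim follows from the first, Lemma 1 and $|\partial_t\mathcal E^\psi|\le\beta$. ∎

**Lemma 3 (key inequality).** *There are $c,C>0$ such that, if $q\in\mathcal K$ is in equilibrium at $t$, then every $\hat q\in\mathcal K$ satisfies*
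$$\mathcal E(t,q)+c\big(\|\Delta e\|_2^2+\|\Delta z\|_{H^m}^2\big)\le\mathcal E(t,\hat q)+\Psi(z,\Delta y)+D^*(t,q)\|\Delta y\|_Y+C\|\Delta z\|_1^2 .\tag{8}$$

*Proof.* Put $P=\langle F(t),\Delta u\rangle-\langle\sigma,\Delta e\rangle-D_z\mathcal E[\Delta z]$. Expand the quadratic terms, and apply Taylor's formula to $\mathbb C$ and $W$ on $[z_*,1]$:
$$\mathcal E(t,\hat q)-\mathcal E(t,q)+P\ge\tfrac\gamma2\|\Delta e\|_2^2+\tfrac12a_m(\Delta z,\Delta z)-C\|\Delta z\|_\infty\|\Delta e\|_2-C\|\Delta z\|_\infty^2 .$$
The compact embedding $H^m\subset C(\overline\Omega)$ gives $\|\zeta\|_\infty\le\delta\|\zeta\|_{H^m}+C_\delta\|\zeta\|_1$ for every $\delta>0$. With Young's inequality, the right side is therefore at least $c(\|\Delta e\|_2^2+\|\Delta z\|_{H^m}^2)-C\|\Delta z\|_1^2$.

It remains to show that $P\le\Psi(z,\Delta y)+D^*(t,q)\|\Delta y\|_Y$.

* If $\Delta p\in L^2$, then $\Delta u\in H^1_D$. Equilibrium gives $P=\langle\sigma,\Delta p\rangle-D_z\mathcal E[\Delta z]$, and (1) applies.
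* If $D^*(t,q)=0$, then $\sigma_D\in K(z)$ a.e. and $-D_z\mathcal E[\Delta z]\le\mathcal R(\Delta z)$. By (F2), $\langle F,\Delta u\rangle-\langle\sigma,\Delta e\rangle\le\mathcal H(z,\Delta p)$.
* In the remaining case the right side is infinite. ∎

## 4. The limit curve

**Bounds.** In (2), $h=\varepsilon\dot y$ is admissible for (1), and every admissible $h$ satisfies $\langle h,\dot y\rangle\ge\varepsilon\|\dot y\|_Y^2$. Hence $D^*=\varepsilon\|\dot y\|_Y$ a.e. along a viscous solution. After rescaling, we have a.e.
$$d_k\mathsf t_k'=\varepsilon_k\|y_k'\|_Y,\qquad \mathsf t_k'+\|z_k'\|_1+\|p_k'\|_1+d_k\|y_k'\|_Y=\mathbf 1_{(0,S_k)}.\tag{9}$$
In particular $\mu_k=\Psi(z_k,y_k')+d_k\|y_k'\|_Y$. The ordinary chain rule, equilibrium and the equality in (2) give
$$\mathcal E(\mathsf t_k(s),q_k(s))+\int_0^s\mu_k=\mathcal E(0,q_0)+\int_0^s\partial_t\mathcal E(\mathsf t_k,q_k)\mathsf t_k'.\tag{10}$$
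Let $\mu_k^\psi$ be $\mu_k$ with $\mathcal H(z_k,p_k')$ replaced by $\mathcal H(z_k,(1-\psi)p_k')$, and define $\mu^\psi$ likewise. Add the increment of $\int_\Omega\psi\rho_D:p_k$ to (10) and use the safe-load condition:
$$\mathcal E^\psi(\mathsf t_k(s),q_k(s))+\int_0^s\big(\mu_k^\psi+\alpha\|\psi p_k'\|_1\big)\le\mathcal E^\psi(0,q_0)+\int_0^s\partial_t\mathcal E^\psi(\mathsf t_k,q_k)\mathsf t_k'.\tag{11}$$

For $\psi=1$, formula (6) shows that $\mathcal E^1\ge\frac12U-C$ and $|\partial_t\mathcal E^1|\le\beta_0(t)(1+U)$, with $\beta_0\in L^1$ depending only on the data. Gronwall's lemma then bounds $U(\mathsf t_k,q_k)$ and $\int(\|z_k'\|_1+\|p_k'\|_1+d_k\|y_k'\|_Y)$ uniformly. Thus $S_k$ is bounded, and by (P) all the states $q_k(s)$ lie in one set $\mathcal K$.

**Growth of $W$ implies (P).** The bound on $U$ did not use (P). Let $\delta$ be the minimum of $z_k(s)$, attained at $x_0$. Since $H^m\subset C^{0,\theta}$, we have $z_k(s,x)\le\delta+C|x-x_0|^\theta$. Under the growth condition in comment (a), the cone property of $\Omega$ gives
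$$C\ge\int_\Omega W(z_k(s))\ge c\int_0^{r_0}(\delta+Cr^\theta)^{-n/\theta}r^{n-1}dr-C .$$
The last integral diverges as $\delta\downarrow0$, so $\delta$ is bounded away from zero.

**Items 1 and 2.** Pass to a subsequence with $S_k\to S$ and $S_k\le S+1$. We work on $I=[0,S+1]$. By (9) and the Arzelà–Ascoli theorem, a subsequence of $(\mathsf t_k,z_k,p_k)$ converges uniformly on $I$, with values in $\mathbb R$, $C(\overline\Omega)$ and a weak\* ball of $M_b$. The limit $(\mathsf t,z,p)$ has the stated Lipschitz bounds. Also $\mathsf t$ is nondecreasing and $z$ is nonincreasing in $s$, so $\int_s^r\mathcal R(z')=\mathcal R(z(r)-z(s))$.

Let $s_k\to s$. Every weak limit point of $q_k(s_k)$ has components $z(s),p(s)$ and is in equilibrium at $\mathsf t(s)$. By (5) there is only one such state; call it $q(s)$. Thus
$$q_k(s_k)\rightharpoonup q(s)\quad\text{whenever }s_k\to s.\tag{12}$$
The same argument applied to $q(s_k)$ shows that $q$ is weakly continuous.

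**Item 3.** By Lemma 1, $d$ is lower semicontinuous, so $A$ is relatively open. Let $0<\delta<d(s)$. By (12) and Lemma 1, $d_k>\delta$ on a fixed neighbourhood of $s$ for all large $k$. There (9) gives $\mathsf t_k'\le\varepsilon_k/\delta^2$. For $r_1<r_2$ in that neighbourhood, it also gives
$$\delta\|y(r_2)-y(r_1)\|_Y\le\liminf_k\int_{r_1}^{r_2}d_k\|y_k'\|_Y\le r_2-r_1.\tag{13}$$
So on $A$, $\mathsf t$ is locally constant and the increments of $y$ are locally Lipschitz in $Y$. Estimate (5) gives the claims about $u$ and $e$.

**Dissipation.** For every $\psi$ and $s$, we claim that
$$\int_0^s\mu^\psi\le\liminf_k\int_0^s\mu_k^\psi.\tag{14}$$
Since $\int_0^{s-h}\big(\frac1h\int_r^{r+h}\mu_k^\psi\big)dr\le\int_0^s\mu_k^\psi$, two applications of Fatou's lemma reduce this to
$$\mu^\psi(r)\le\liminf_{h\downarrow0}\liminf_k\frac1h\int_r^{r+h}\mu_k^\psi\qquad\text{for a.e. }r.$$
We check the three terms separately. The integrals of $\mathcal R(z_k')$ converge to those of $\mathcal R(z')$. For $d\|y'\|_Y$, use (13) and let $\delta\uparrow d(r)$; there is nothing to prove if $d(r)=0$. Finally,
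$$\int_r^{r+h}\mathcal H(z_k,(1-\psi)p_k')\ge\mathcal H\big(z(r),(1-\psi)(p_k(r+h)-p_k(r))\big)-Ch\sup_{[r,r+h]}\|z_k-z(r)\|_\infty .$$
Divide by $h$ and use (F3), first as $k\to\infty$ and then as $h\downarrow0$. This proves (14). In particular $\mu\in L^1(I)$.

## 5. The lower energy inequality

Define
$$G(s)=\mathcal E(\mathsf t(s),q(s))+\int_0^s\big(\Psi(z,y')-\partial_t\mathcal E(\mathsf t,q)\mathsf t'\big),\qquad B(s)=G(s)+\int_0^sd\|y'\|_Y .$$
The balance (3) says that $B$ is constant. Both functions are bounded. They are lower semicontinuous by Lemma 2, because $p$ is norm continuous.

**Proposition 4.** *$B(s)\ge B(0)$ for all $s\in I$.*

*Proof.* For $s<r$ put
$$\ell(s,r)=\int_s^r(\|z'\|_1+\|p'\|_1)\le2(r-s),$$
$$\omega(s,r)=\int_s^r\big|\partial_t\mathcal E(\mathsf t(\xi),q(r))-\partial_t\mathcal E(\mathsf t(\xi),q(\xi))\big|\,\mathsf t'(\xi)\,d\xi .$$
By (F3) and the monotonicity of $z$,
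$$\Psi(z(s),y(r)-y(s))\le\int_s^r\Psi(z,y')+C\|z(r)-z(s)\|_\infty\,\ell(s,r).$$
Apply (8) at time $\mathsf t(s)$ to $q(s)$ and $q(r)$. By Young's inequality, the last term above is absorbed by the left side of (8), at the cost of $C\ell(s,r)^2$. Also $\mathcal E(\mathsf t(r),q(r))-\mathcal E(\mathsf t(s),q(r))=\int_s^r\partial_t\mathcal E(\mathsf t,q(r))\mathsf t'$. We obtain
$$G(s)-G(r)\le d(s)\|y(r)-y(s)\|_Y+C\ell(s,r)^2+\omega(s,r).\tag{15}$$

In Steps 1 and 2 we show that
$$[a,b)\subset A\quad\Longrightarrow\quad B(a)\le B(b).\tag{16}$$
On such an interval $[a,b]$, the function $\mathsf t$ has a constant value $t$, so $\omega=0$. The length $L(s)=\int_a^s\|y'\|_Y$ is finite for $s<b$.

**Step 1: $\Lambda:=L(b)<\infty$.** For $a\le s\le r\le b$ we have
$$\|y(r)-y(s)\|_Y\le L(r)-L(s),\qquad\ell(s,r)\le C(L(r)-L(s)).$$
By (5), $q$ is constant on every interval on which $L$ is constant. Hence $G=\tilde G\circ L$ and $d=\tilde d\circ L$ for functions $\tilde G,\tilde d$ on $[0,\Lambda]$. They are lower semicontinuous, since $L$ is continuous and $[a,b]$ is compact.

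Set $\tilde G=G(b)$ beyond $\Lambda$. By (15),
$$\tilde G(\lambda)-\tilde G(\lambda+h)\le h\,\tilde d(\lambda)+Ch^2\qquad(0\le\lambda\le\Lambda,\ h>0).$$
Integrate over $\lambda\in(0,\Lambda)$ and divide by $h$:
$$\frac1h\int_0^h\tilde G-G(b)\le\int_0^\Lambda\tilde d+C\Lambda h=\int_a^bd\|y'\|_Y+C\Lambda h .$$
Let $h\downarrow0$. Lower semicontinuity of $\tilde G$ at $0$ gives $B(a)\le B(b)$.

**Step 2: $L(b)=\infty$.** The function $d\,L'$ is integrable on $(a,b)$. The function $L'/L$ is not integrable near $b$, because $\log L\to\infty$. So there are $b_j\uparrow b$ with
$$d(b_j)L(b_j)\to0,$$
and then also $d(b_j)\to0$. We may assume that $\mathcal E(t,q(b_j))$ has a limit $E_*$.

Fix $i$. For $j>i$, apply (8) to $q(b_j)$ and the mixed state
$$\hat q_i=\big(u(b_i),\,z(b),\,p(b_i)\big)\in\mathcal K .$$
Here $\Delta z\le0$, and $\|\Delta z\|_1\to0$ as $j\to\infty$. Moreover $\|\Delta p\|_1\le b-b_i$ and $\|\Delta y\|_Y\le C+L(b_j)$. The slope term in (8) therefore tends to zero. Since $e(b_j)\rightharpoonup e(b)$, letting $j\to\infty$ gives
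$$E_*+c\|e(b_i)-e(b)\|_2^2+c\limsup_j\|z(b_j)-z(b)\|_{H^m}^2\le\mathcal E(t,\hat q_i)+C(b-b_i).\tag{17}$$
The states $\hat q_i$ and $q(b_i)$ differ only in their damage, so
$$\mathcal E(t,\hat q_i)\le\mathcal E(t,q(b_i))+C\|z(b)-z(b_i)\|_\infty+\Phi(z(b))-\Phi(z(b_i)).$$
As $\Phi$ is weakly lower semicontinuous, $\limsup_i\mathcal E(t,\hat q_i)\le E_*$.

Letting $i\to\infty$ in (17) now shows that $e(b_j)\to e(b)$ strongly in $L^2$ and $z(b_j)\to z(b)$ strongly in $H^m$. With Lemma 2, this gives $B(b_j)\to B(b)$. Step 1 gives $B(a)\le B(b_j)$ for every $j$, and (16) follows.

**Step 3: summation.** Given $s<r$, let $b$ be the first zero of $d$ in $[s,r]$, or $b=r$ if there is none. Then $B(s)\le B(b)$ by (16). If $b<r$, apply (15) on $[b,r]$, where $d(b)=0$. In either case
$$B(s)-B(r)\le C(r-s)^2+\omega(s,r).$$
Sum this over the partition of $[0,s]$ into $j$ equal intervals. If $r_j(\xi)$ is the right endpoint of the interval containing $\xi$, then
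$$B(0)-B(s)\le\frac{Cs^2}j+\int_0^s\big|\partial_t\mathcal E(\mathsf t,q\circ r_j)-\partial_t\mathcal E(\mathsf t,q)\big|\,\mathsf t' .$$
The integrand is at most $2\beta(\mathsf t)\mathsf t'\in L^1$. It tends to zero a.e. by Lemma 2, since $\mathsf t'=0$ a.e. on the preimage of any null set. Let $j\to\infty$. ∎

## 6. End of the proof

**The work converges.** We claim that, for $\psi=\psi_i$,
$$\int_0^s\partial_t\mathcal E^\psi(\mathsf t_k,q_k)\mathsf t_k'=\int_0^{\mathsf t_k(s)}\partial_t\mathcal E^\psi\big(t,q_k(\mathsf s_k(t))\big)dt\ \longrightarrow\ \int_0^s\partial_t\mathcal E^\psi(\mathsf t,q)\mathsf t'.\tag{18}$$
For all but countably many $t\in[0,T]$, the set $\mathsf t^{-1}(t)$ is a single point, and $\mathsf s_k(t)$ converges to it. So (18) follows from (12), Lemma 2, dominated convergence and a change of variables.

**The balance.** Let $k\to\infty$ in (11) with $\psi=\psi_i$, using Lemma 2, (14) and (18). Then let $i\to\infty$, using (7) and $\mu^{\psi_i}\uparrow\mu$. The result is
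$$B(s)+\alpha\lim_i\limsup_k\int_0^s\|\psi_ip_k'\|_1\le B(0)\qquad(s\in I).$$
By Proposition 4, $B$ is constant, which is (3), and the double limit is zero.

**Item 5.** Since $\|\psi_ip_k(s_k)\|_1\le\|\psi_ip_0\|_1+\int_I\|\psi_ip_k'\|_1$, every sequence $p_k(s_k)$ is tight. Hence Lemma 2 and (18) also apply with $\psi=0$. Comparing (10) with (3) gives
$$\mathcal E(\mathsf t_k(s),q_k(s))+\int_0^s\mu_k\ \longrightarrow\ \mathcal E(\mathsf t(s),q(s))+\int_0^s\mu .$$
By Lemma 2 and (14), the lower limit of each summand is at least the corresponding term on the right. So both summands converge.

**The slope is finite a.e.** By (9), $\mathsf t_k'+\mu_k\ge c>0$ on $(0,S_k)$. Item 5 then gives $\mathsf t'+\mu\ge c$ a.e. on $(0,S)$. At a.e. point with $d=\infty$, we have $\mathsf t'=0$ by item 3, and $y'=0$ because $\mu<\infty$. Thus $\mathsf t'+\mu=0$ there, so these points form a null subset of $(0,S)$. The theorem is proved. ∎

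## Appendix. Why item 3 must refer to increments

This example is not used in the proof. It satisfies all the hypotheses of [CLR], and a plastic slip forms in it before a jump.

Take $n=2$, $m=3/2$, $\Omega=\{1<|x|<2\}$, $\Gamma_D=\partial\Omega$, $F=0$ and $q_0=(0,1,0)$. For $\delta>0$ let
$$\mathbb C(z)e=\delta\,\tfrac{1+z}2\big(e+(\operatorname{tr}e)\mathrm{Id}\big),\qquad H(z,\pi)=\delta|\pi|,\qquad\kappa=\delta,\qquad W=\delta W_0 .$$
By Hölder continuity, there is $c_0>0$ such that $|\{z\le3/4\}|\ge c_0$ whenever $\min z=1/2$, $z\le1$ and $a_m(z,z)\le1$. Choose $W_0\ge0$ with $W_0(r)=r^{-5}$ near $0$, $W_0'\ge0$ on $[1/2,1]$, $W_0'(1)=0$, and $W_0'>|\Omega|/c_0$ on $[1/2,3/4]$.

**A slip forms.** Write $r=|x|$. On $[0,T_1]$ let $w=t(r-1)x^\perp$ in $\Omega$, and put $Z=\sqrt2\,r^{-2}x\odot x^\perp$. For large $k$, a viscous solution is given by
$$z=1,\qquad e=M_k(t)r^{-2}Z,\qquad\varepsilon_k\dot p=\delta(M_kr^{-2}-1)_+Z,$$
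where the boundary condition requires
$$\tfrac38\dot M_k+\frac\delta{\varepsilon_k}\int_1^2(M_kr^{-2}-1)_+\frac{dr}r=\frac1{\sqrt2},\qquad M_k(0)=0.$$
Indeed, this equation forces $0\le M_k\le1+o(1)$, so the damage threshold is not reached. It also confines the plastic strain to $r\le1+o(1)$. Let $s_1=\lim\mathsf s_k(T_1)$, along a subsequence. Then $p(s_1)$ is concentrated on the inner circle and has mass at least $2\pi(T_1/\sqrt2-3/8)$.

**A jump follows.** On $[T_1,T_1+2]$ let $w(t)=w(T_1)+(t-T_1)x$, and continue the solutions using the existence result [CLR, Theorem 2.4]. By (10) and Gronwall's lemma, for $s\ge s_1$,
$$a_m(z(s),z(s))\le C_1\delta,\qquad\|p(s)-p(s_1)\|_1\le C_1,$$
with $C_1$ independent of $\delta$ and $T_1$. Take $\delta\le1/C_1$, and take $T_1$ so large that $\|p(s_1)\|_1>C_1$. Then $p(s)$ charges $\Gamma_D$ for all $s\ge s_1$.

If $d(s)=0$, testing (1) with $v=(-1,0)$ gives
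$$\int_\Omega\big(W_0'(z)+\tfrac14(\operatorname{tr}e)^2\big)\le|\Omega|.$$
This fails whenever $\min z(s)=1/2$. If that value is never reached, it fails at $s=S$, where $\int_\Omega\operatorname{tr}e=4|\Omega|$. So $A$ meets $(s_1,S)$, and at those points $p(s)\notin L^2$ and $u(s)\notin H^1_D$.
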